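\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\spec}{spec}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\RM{R^{\mathrm{MLE}}}

\begin{document}
\title{Maximum Likelihood Estimation of Functionals of Gaussian Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much can be gained over the Maximum Likelihood Estimator (MLE) in estimating an \emph{arbitrary} functional of a high dimensional Gaussian distribution. Consider covariance matrices of trace at most one, in any dimension. For every functional that is Lipschitz in the nuclear norm, we show that any fixed accuracy attainable with $n$ samples is attained, up to a constant factor, by the MLE with $O(n\ln^2 n)$ samples. The functional need not be additive, smooth, rotation invariant or real valued. The same holds for the Bayes risk of every decision problem with a bounded quadratic loss.

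Conversely, a single estimator with $n$ samples matches the MLE with $n\ln^2 n$ samples for all rotation invariant Lipschitz functionals. For this entire class the effective sample size enlargement is therefore of exact order $\ln^2 n$, whereas it is $\ln n$ for the entropy of a discrete distribution.

The lower bounds hide a sample covariance matrix behind random rank-one spikes, which are exchanged one at a time. The same method applies to functionals of a Gaussian mean that are Lipschitz in an $\ell_p$ or Schatten norm with $p<2$, or in a tensor nuclear norm.
\end{abstract}

\section{Introduction}

The simplest way to estimate a functional of a distribution is to evaluate it at the maximum likelihood estimate. Jiao, Venkat, Han, and Weissman~\cite{JVHW17} determined the worst case risk of this rule for the entropy and the power sums of a discrete distribution. Combined with the minimax theory of~\cite{VV11,JVHW15,WY16}, their results show that the best estimator with $n$ samples behaves like the MLE with $n\ln n$ samples. This is called \emph{effective sample size enlargement}.

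The analysis in~\cite{JVHW17} expresses the bias of a plug-in rule, in any parametric family, as the error of a positive linear operator. It thus suggests a question that goes well beyond entropy: for a general functional, how far from optimal can the MLE be? If the answer is a logarithmic factor, then minimax theory largely reduces to the study of one explicit estimator.

Existing answers rely on the form of the functional. For discrete distributions they concern symmetric or additive properties~\cite{Val11,HJW18,HO20}. For a Gaussian mean, logarithmic gains are known for the $L_1$ norm~\cite{LNS99,CL11} and for Schatten norms~\cite{TV21}. For a Gaussian covariance, estimators that improve on the plug-in rule are known for the spectrum~\cite{EK08,KV17}, the explained variance in regression~\cite{KV18}, smooth functionals~\cite{Kol22,Kol24}, and the Fr\'echet inception distance~\cite{CLTZ26}. Koltchinskii~\cite{Kol22} also shows that the plug-in rule is rate-optimal when the smoothness is at most two. That statement concerns the worst case over a smoothness class, and does not say whether a given functional can be estimated better.

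The closest recent work is on quantum states. Following Fanizza, O'Donnell, and Wadhwa~\cite{FOW26}, Wang~\cite{Wang26} proved a general lower bound for trace functionals using randomly rotated spectra with matching moments. Bakshi, Singh, and Tan~\cite{BST26} matched it for spectrum estimation, where $d^2/\ln^4 d$ copies are needed. Yang~\cite{Yang26} obtained nearly tight bounds for sketching Schatten norms. These results, too, concern sums over eigenvalues or singular values.

The main contribution of this paper is a comparison between the MLE and the minimax risk that holds for each continuous functional of a Gaussian covariance separately, with no structural assumption and no dependence on the dimension. The enlargement is at most $\ln^2n$ (Theorems~\ref{thm.main} and~\ref{thm.concave}), and it is attained for every rotation invariant Lipschitz functional (Theorem~\ref{thm.upper}). To our knowledge no such comparison was available in a Gaussian model. A second contribution is a corresponding bound for a Gaussian mean under a general norm (Theorem~\ref{thm.mean}).

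Several of our tools are borrowed. Priors with matching moments come from~\cite{LNS99,CL11,WY16}. Second moment calculations for a single spike are standard~\cite{IS03,OMH13}, and comparing compound Poisson laws in a convolution algebra goes back to Le Cam~\cite{LC60}. Our estimator inverts the Marchenko--Pastur equation, as in~\cite{EK08}, and is analyzed by polynomial approximation, as in~\cite{KV17,HJW18}. The new step is to use these tools to imitate \emph{the sampling noise of the MLE itself}, around an arbitrary parameter. The resulting priors do not depend on the functional.

Section~\ref{sec.prelim} fixes notation, Section~\ref{sec.main} states the results, and Section~\ref{sec.ideas} explains the method. Sections~\ref{sec.upper} and~\ref{sec.lower} prove the upper and lower bounds on the minimax risk. The lemmas are proved in the appendices.

\section{Preliminaries}\label{sec.prelim}

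Let $\cK_d$ be the cone of real positive semidefinite $d\times d$ matrices, and let $\cM_d=\{\Sigma\in\cK_d:\tr\Sigma\le1\}$. We observe i.i.d.\ vectors $X_1,\dots,X_n\sim\cN(0,\Sigma)$ with $\Sigma\in\cM_d$. Their joint law is $P_\Sigma$, and $\Sigma_n=\frac1n\sum_iX_iX_i^\top$.

A \emph{functional} is a Borel map $F$ from $\cK_d$ to a separable metric space with metric $\rho$. For real functionals, $\rho(a,b)=|a-b|$. We call $F(\Sigma_n)$ the MLE, also when $n<d$, and define
\[
\RM_n(F)=\sup_{\Sigma\in\cM_d}\bE\,\rho\big(F(\Sigma_n),F(\Sigma)\big),\qquad
R^*_n(F)=\inf_T\sup_{\Sigma\in\cM_d}\bE\,\rho\big(T,F(\Sigma)\big).
\]
The infimum is over all estimators based on $n$ samples. Let $N_F(\epsilon)$ and $n_F^*(\epsilon)$ be the least sample sizes at which $\RM$ and $R^*$, respectively, are at most $\epsilon$.

Write $\|\cdot\|_1$ and $\|\cdot\|_{\mathrm F}$ for the nuclear and Frobenius norms. We use the following classes of functionals.
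\begin{itemize}
\item $F$ has \emph{modulus} $\omega$ if $\rho(F(A),F(B))\le\omega(\|A-B\|_1)$ on $\cK_d$, where $\omega$ is concave and nondecreasing with $\omega(0)=0$. It is \emph{Lipschitz} if $\omega(t)=t$. Since $W_2(\cN(0,A),\cN(0,B))^2\le\|A-B\|_1$, a functional that is $1$-Lipschitz in Wasserstein distance has modulus $\sqrt t$.
\item $F$ is \emph{spectral} if $F(OAO^\top)=F(A)$ for every orthogonal $O$.
\item $F$ is a \emph{Bayes envelope} if it is real, concave and positively homogeneous, with $0\le F(A)\le\tr A$. An example is the optimal risk $\inf_{B\in\mathcal B}\bE X^\top BX$ over any set $\mathcal B\subset\cK_d$ that contains a matrix $B\preceq I$. A Bayes envelope need not be Lipschitz.
\end{itemize}

\emph{Notation:} $C$ and $c$ are positive absolute constants that may change from line to line, and $\asymp$ hides such constants unless stated otherwise. The letter $Z$ denotes a vector or matrix of independent standard normal entries. The vector $\spec(A)$ lists the eigenvalues in decreasing order. We write $\delta_x$ for a point mass, $\|\nu\|$ for the total mass of $|\nu|$, and $\TV(P,Q)=\frac12\|P-Q\|$. Throughout, $n\ge2$.

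\section{Main results}\label{sec.main}

\subsection{Estimating functionals of the covariance}

For sample sizes $n$ and $N$, put
\begin{equation}\label{eq.eta}
\eta=\sqrt{\frac{n\ln^2n}{N}}+\frac1{\sqrt n}.
\end{equation}

\begin{theorem}[Lower bound]\label{thm.main}
For all $d,n,N$ and every functional $F$ with modulus $\omega$,
\[
\RM_N(F)\le2R_n^*(F)+C\omega(\eta).
\]
\end{theorem}

\begin{theorem}[Lower bound for Bayes envelopes]\label{thm.concave}
For all $d,n,N$ and every Bayes envelope $F$,
\[
\RM_N(F)\le2R_n^*(F)+C\eta.
\]
\end{theorem}

\begin{theorem}[Upper bound]\label{thm.upper}
For all $d$ and $n$ there is an estimator $\hat\Sigma$ based on $n$ samples such that, for every spectral Lipschitz $F$ and every $N\ge n$,
\[
\sup_{\Sigma\in\cM_d}\bE\,\rho\big(F(\hat\Sigma),F(\Sigma)\big)\le2\RM_N(F)+C\Big(\frac{N}{n\ln^2n}\Big)^{1/4}.
\]
\end{theorem}

To pass to sample complexities, apply Theorems~\ref{thm.main} and~\ref{thm.concave} with $n=\max\{n_F^*(\epsilon),\lceil C\epsilon^{-2}\rceil\}$, and Theorem~\ref{thm.upper} with $N=N_F(\epsilon)$.

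\begin{corollary}\label{cor.sample}
Let $0<\epsilon<1$. If $F$ is Lipschitz or a Bayes envelope, then
\[
n_F^*(\epsilon)\ge\frac{c\,\epsilon^2N_F(3\epsilon)}{\ln^2(2N_F(3\epsilon))}-\frac{C}{\epsilon^2}.
\]
If $F$ is spectral and Lipschitz, then also
\[
n_F^*(3\epsilon)\le\frac{C\,N_F(\epsilon)}{\epsilon^4\ln^2(2N_F(\epsilon))}.
\]
\end{corollary}

A minimax lower bound now requires only one covariance matrix at which the MLE fails. We give two examples.

\emph{Principal components.} Let $F(\Sigma)$ be the sum of all but the $k$ largest eigenvalues, with $d\ge2k$. If $\Sigma$ has $2k$ eigenvalues equal to $1/(2k)$, then $F(\Sigma)=1/2$, while $F(\Sigma_N)=0$ for $N\le k$. For every $\Sigma$, the error of the MLE is at most $|\tr(\Sigma_N-\Sigma)|+\sqrt k\|\Sigma_N-\Sigma\|_{\mathrm F}$, so $\RM_N\le C\sqrt{k/N}$. Fix $\epsilon<1/6$. Up to constants depending on $\epsilon$, the MLE needs $k$ samples and the best estimator needs $k/\ln^2k$, in every dimension. In particular the factor $\ln^2n$ in~\eqref{eq.eta} cannot be reduced.

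\emph{Sparse prediction.} Let $F(\Sigma)$ be the least mean squared error in predicting the first coordinate linearly from $s<d$ of the others. This is a Bayes envelope that is not spectral. Take $\Sigma$ diagonal and nonsingular with $\Sigma_{11}=1/2$, so that $F(\Sigma)=1/2$. Form $s$ disjoint blocks of $b=\lfloor(d-1)/s\rfloor$ predictors. In each block in turn, regress the current empirical residual on the predictor most correlated with it. Each step multiplies the expected squared residual by at most $1-c\min\{1,\ln(2b)/N\}$. The MLE therefore has constant bias for $N\le ck$, where $k=s\ln(ed/s)$. Hence every estimator needs order $k/\ln^2k$ samples for a small constant accuracy.

The dependence of $\eta$ on $\sqrt{n/N}$ is also necessary.

\begin{proposition}\label{prop.sqrt}
For all $N\ge n$ there are $d$ and a real spectral Lipschitz $F$ with $R_n^*(F)\le C/\sqrt n$ and $\RM_N(F)\ge c\sqrt{n/N}$.
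\end{proposition}

For spectral functionals, the Gaussian assumption itself is worth at most the same factor $\ln^2n$.

\begin{corollary}\label{cor.free}
Let $F$ be spectral and Lipschitz. Let $X$ be any random vector with $|X|\le1$, let $\Sigma=\bE XX^\top$, and let $\tilde\Sigma$ be the average of $XX^\top$ over $N$ independent copies. Then, with $R_n^*$ the Gaussian minimax risk,
\[
\bE\,\rho\big(F(\tilde\Sigma),F(\Sigma)\big)\le4R_n^*(F)+C\Big(\frac{n\ln^2n}N\Big)^{1/4}+\frac C{\sqrt n}.
\]
\end{corollary}

When $X$ is a random standard basis vector, $F(\tilde\Sigma)$ is the MLE of a symmetric functional of a discrete distribution, as in~\cite{JVHW17}.

\begin{remark}
These results identify the enlargement at fixed accuracy. We do not claim that the powers of $\epsilon$ in Corollary~\ref{cor.sample} are jointly optimal, or that $\hat\Sigma$ is efficiently computable. It matters that $\cM_d$ constrains only the trace: when all eigenvalues are $O(1/d)$, polynomial savings are possible~\cite{KV17}.
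\end{remark}

\subsection{Estimating functionals of the mean}

Now let $X_1,\dots,X_n$ be i.i.d.\ $\cN(\theta,I_D)$, and let the MLE be $F$ evaluated at the sample mean. Define $\RM_n$ and $R_n^*$ with suprema over $\theta\in\bR^D$. Let $\|\cdot\|$ be a norm on $\bR^D$ that satisfies, for some $p\in[1,2]$,
\begin{equation}\label{eq.clarkson}
\|a+b\|^p+\|a-b\|^p\le2\|a\|^p+2\|b\|^p\qquad\text{for all }a,b.
\end{equation}
Every norm satisfies this with $p=1$. The $\ell_p$ and Schatten $p$-norms satisfy it by the Clarkson--McCarthy inequalities. Put $\Lambda=(\bE\|Z\|^2)^{1/2}$. Then $\Lambda/\sqrt N$ is the root mean square error of the mean of $N$ samples, and it bounds $\RM_N(F)$ for every $1$-Lipschitz $F$.

\begin{theorem}\label{thm.mean}
Let $V$ be a symmetric random vector with $\bE VV^\top=vI_D$, $v>0$, and let $V'$ be an independent copy. Suppose that $\chi=\bE\cosh(2\langle V,V'\rangle)$ is finite, and let $m\ge\log_2(\sqrt\chi/v)$ be a positive integer. For every $F$ that is $1$-Lipschitz with respect to $\|\cdot\|$,
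\[
\RM_N(F)\le2R_n^*(F)+\frac C{\sqrt N}\left[\Big(\frac{\bE\|V\|^p}v\Big)^{1/p}\Big(\frac{m^2n}N\Big)^{1/p-1/2}+\Lambda\sqrt{\frac nN}\right].
\]
\end{theorem}

\begin{corollary}\label{cor.mean}
For each norm in the table below, with $D,d\ge2$, every $1$-Lipschitz $F$ and every $N\ge n$,
\[
\RM_N(F)\le2R_n^*(F)+C\frac{\Lambda}{\sqrt N}\Big(\frac{\gamma n}N\Big)^{1/p-1/2}.
\]
In the last row the constants depend on $r$.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Norm & Order of $\Lambda$ & $\gamma$\\ \hline
$\ell_p$ on $\bR^D$, $1\le p<2$ & $D^{1/p}$ & $\ln D$\\ \hline
Schatten $p$-norm on $\bR^{d\times d}$, $1\le p<2$ & $d^{1/p+1/2}$ & $\ln^2d$\\ \hline
Nuclear norm on $(\bR^d)^{\otimes r}$, $r\ge2$, with $p=1$ & $d^{r-1/2}$ & $\ln^2d$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

Unlike Theorem~\ref{thm.main}, this gives a logarithmic comparison only when the error of the MLE is a fixed fraction of $\Lambda/\sqrt N$. In that case no estimator saves more than a factor of order $\gamma$ in samples.

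For example, $F=\|\cdot\|$ has $R_n^*\ge c_p\Lambda/\sqrt{\gamma n}$. For $\ell_1$ this is the optimal rate of Cai and Low~\cite{CL11}. For the tensor nuclear norm it reads $R_n^*\ge c_rd^{r-1/2}/(\sqrt n\ln d)$. The restriction $p<2$ is needed, because the Euclidean norm can be estimated with error of order $D^{1/4}/\sqrt n$.

\section{Fundamental ideas of our analysis}\label{sec.ideas}

\subsection{Imitating the noise of the MLE}

Suppose that $n$ samples cannot distinguish a small perturbation of $\Sigma$ from a small perturbation of the random matrix $\Sigma_N$. A good estimator must then be close to both $F(\Sigma)$ and $F(\Sigma_N)$, and so these two values are close to each other. The next lemma records this argument for a general model $(P_\theta)$, with minimax risk $R^*$ over a parameter set $\Theta$.

\begin{lemma}\label{lem.two}
Let $F$ have modulus $\omega$ with respect to a norm $\|\cdot\|$. Fix a parameter $\theta$, and let $\hat\theta,\theta_0,\theta_1$ be jointly distributed random parameters. Put
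\[
\beta=\TV(\bE P_{\theta_0},\bE P_{\theta_1})+\bP(\theta_0\notin\Theta)+\bP(\theta_1\notin\Theta).
\]
Then
\[
\bE\,\rho(F(\hat\theta),F(\theta))\le2R^*+\omega(\bE\|\theta_0-\theta\|)+\omega(\bE\|\theta_1-\hat\theta\|)+\sqrt{\beta\,\bE\,\omega(\|\hat\theta-\theta\|)^2}.
\]
\end{lemma}

The matrix $\Sigma_N$ is a sum of spikes $yy^\top$, $y\sim\cN(0,\Sigma)$, each of weight $1/N$. The matrix $\Sigma$ is the limit of such sums as the weight tends to zero. We add a few heavier spikes to each so that the moments of the weights agree. The next formula, in the style of M.~Riesz's interpolation formula, tells us which spikes to add.

\begin{lemma}\label{lem.interp}
For $m\ge1$ there are nodes $x_j\in[(j/2m)^2,1]$ and numbers $|c_j|\le8/j^2$, $1\le j\le2m$, such that $q(0)=\sum_jc_jq(x_j)$ for every polynomial $q$ of degree at most $m$.
\end{lemma}

\subsection{Exchanging one spike at a time}

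A direct second moment calculation with $N$ spikes is difficult. However, adding parameters corresponds to convolving observation laws, and this reduces the comparison to a single spike. Below, exponentials are taken with respect to convolution.

\begin{lemma}\label{lem.replace}
Let $\pi$ and $\Gamma_x$, $x\in(0,1]$, be probability measures on a Euclidean space. Let $s>0$, and let $\mu_0,\mu_1$ be finitely supported nonnegative measures on $(0,1]$. The compound Poisson laws $\Pi_i=\pi*\exp\big(s\int(\Gamma_x-\delta_0)\,\mu_i(dx)/x\big)$ satisfy
\[
\|\Pi_0-\Pi_1\|\le s\Big\|\int\frac{\pi*\Gamma_x-\pi}x\,(\mu_0-\mu_1)(dx)\Big\|.
\]
\end{lemma}

The factor $s$ will be polynomial in $n$, so an exponentially small error for one spike suffices. A background of order $n$ further spikes provides such an error, whatever $\Sigma$ and $d$ are.

\begin{lemma}\label{lem.spike}
Let $n\ge4$, $M=6n$ and $h>0$, and let $y_1,\dots,y_M$ be i.i.d.\ $\cN(0,\Sigma)$. For $x\in[0,1]$ let $Q_x=\bE P_A$, where $A=h\big(\sum_{j<M}y_jy_j^\top+xy_My_M^\top\big)$. There are $a_k\ge0$, depending only on $n$, such that every finitely supported signed measure $\nu$ on $[0,1]$ satisfies
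\[
\Big\|\int Q_x\,\nu(dx)\Big\|^2\le\sum_{k\ge0}a_k\Big(\int(1-x)^k\nu(dx)\Big)^2.
\]
Moreover $\sum_{k>m}k^2a_k\le Cn^22^{-m}$ for $1\le m\le n$.
\end{lemma}

This explains the factor $\ln^2n$. We may use weights up to order $1/n$, and we must match $m\asymp\ln n$ moments. Polynomials of degree $m$ resolve a fraction $1/m^2$ of an interval near its endpoint, so weights below $1/(n\ln^2n)$ look like zero. In the multinomial model the usable interval has length $(\ln n)/n$~\cite{WY16}, and only one logarithm remains.

\section{Proofs of the upper bounds}\label{sec.upper}

We first show that a spectral functional on which the MLE succeeds is insensitive to perturbations that are small in Frobenius norm and in trace.

\begin{lemma}\label{lem.spectral}
Let $F$ be spectral and Lipschitz, let $A,B\in\cM_d$, and let $A-B=\Delta_1+\Delta_2$ with $\Delta_1,\Delta_2$ symmetric. For every $N$,
\[
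\rho(F(A),F(B))\le2\RM_N(F)+\|\Delta_1\|_1+|\tr\Delta_2|+\sqrt{N+1}\,\|\Delta_2\|_{\mathrm F}.
\]
\end{lemma}

Next let $S=n\Sigma_n$. For $z\in[2,8]$ and $\lambda>0$, define
\[
\hat g(z)=\tfrac1n\tr S(S+zI)^{-1},\qquad g_\Sigma(z)=\bE\hat g(z),\qquad G_\Sigma(\lambda)=\lambda\tr\Sigma(\Sigma+\lambda I)^{-1}.
\]
The following lemma is a dimension-free form of the Marchenko--Pastur equation. Suprema in $z$ are over $[2,8]$.

\begin{lemma}\label{lem.mp}
For $\Sigma\in\cM_d$ we have $\bE\sup_z|\hat g-g_\Sigma|\le Cn^{-1/4}$. For $A,B\in\cM_d$ we have
\[
\sup_{4/n\le\lambda\le8/n}|G_A(\lambda)-G_B(\lambda)|\le C\sup_z|g_A-g_B|+Cn^{-1/2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm.upper}}

The loss of any estimator with values in $\cM_d$ is at most $2$, so we may assume that $n$ exceeds an absolute constant. Let $\hat\Sigma$ be a measurable minimizer over $A\in\cM_d$ of the continuous function
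\[
J(A)=n^{1/4}\sup_z|\hat g-g_A|+\sqrt n\,\|A-\Sigma_n\|_{\mathrm F}+\sqrt n\,|\tr(A-\Sigma_n)|.
\]
Put $U=1+J(\Sigma)$. Both $\bE\|\Sigma_n-\Sigma\|_{\mathrm F}^2$ and $\Var(\tr\Sigma_n)$ are at most $2/n$, so $\bE U\le C$ by Lemma~\ref{lem.mp}.

Let $\sigma=\spec(\Sigma)$ and $\sigma'=\spec(\hat\Sigma)$. Since $J(\hat\Sigma)\le J(\Sigma)$, Lemmas~\ref{lem.mp} and~\ref{lem.facts}(a) give
\begin{equation}\label{eq.close}
\|\sigma-\sigma'\|_2\le\frac{2U}{\sqrt n},\qquad|\tr(\Sigma-\hat\Sigma)|\le\frac{2U}{\sqrt n},\qquad\sup_{[4/n,8/n]}|G_\Sigma-G_{\hat\Sigma}|\le CUn^{-1/4}.
\end{equation}
The rest of the argument is deterministic.

\subsubsection{Moments}
Let $\lambda_0=6/n$ and $w(x)=\lambda_0/(x+\lambda_0)$, and define
\[
e_j=\sum_i\sigma_iw(\sigma_i)^j-\sum_i\sigma_i'w(\sigma_i')^j.
\]
Then $|e_j|\le1$ and $|e_0|\le2U/\sqrt n$. For $|r|\le1/3$, expanding a geometric series gives
\[
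(G_\Sigma-G_{\hat\Sigma})\big(\lambda_0(1-r)\big)=(1-r)\sum_{j\ge0}e_{j+1}r^j.
\]
Truncate the series at degree $L=\lceil\ln n\rceil$, which changes it by at most $1/n$. By~\eqref{eq.close} and Lemma~\ref{lem.facts}(b),
\[
|e_{j+1}|\le CUn^{-1/4}(3L)^j/j!\qquad(j\le L).
\]
Let $K=\lfloor c_0\ln n\rfloor$, with the absolute constant $c_0$ so small that $(3e^4L/K)^K\le n^{1/8}$. Then
\begin{equation}\label{eq.moments}
\max_{0\le j\le K}|e_j|\le CUn^{-1/8}e^{-3K}.
\end{equation}

\subsubsection{Three ranges of eigenvalues}
Put
\[
\tau_1=\frac1{K\sqrt{nN}},\qquad\tau_2=\frac Kn,\qquad\zeta=\Big(\frac N{nK^2}\Big)^{1/4}\ge K^{-1/2}.
\]
Split each $x\ge0$ into a low part $\min\{x,\tau_1\}$, a high part $(x-\tau_2)_+$, and the remaining middle part. This splits $\sigma-\sigma'$ as $\Delta^{\rm lo}+\Delta^{\rm mid}+\Delta^{\rm hi}$.

The low part satisfies $\|\Delta^{\rm lo}\|_2^2\le2\tau_1$, so $\sqrt{N+1}\,\|\Delta^{\rm lo}\|_2\le2\zeta$. The high part has at most $2/\tau_2$ nonzero entries, so~\eqref{eq.close} gives $\|\Delta^{\rm hi}\|_1\le CU/\sqrt K\le CU\zeta$.

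For the middle part, let $\iota(t)=\#\{i:\sigma_i>t\}-\#\{i:\sigma_i'>t\}$. Both vectors are sorted, so
\[
\|\Delta^{\rm mid}\|_1=\int_{\tau_1}^{\tau_2}|\iota(t)|\,dt=\sum_if(\sigma_i)-\sum_if(\sigma_i'),\qquad
f(x)=\int_0^x\mathbf 1_{[\tau_1,\tau_2]}(t)\,\mathrm{sign}\,\iota(t)\,dt.
\]
The function $\psi(x)=f(x)/x$ is bounded by $1$ and vanishes on $[0,\tau_1]$. Also $|x\psi'(x)|\le2$ on $[\tau_1,\tau_2]$, and $|x\psi'(x)|\le\tau_2/x$ for $x>\tau_2$.

Substitute $x=\lambda_0\tan^2\phi$, so that $w(x)=\cos^2\phi$ and $d\ln x/d\phi=2(\sqrt{x/\lambda_0}+\sqrt{\lambda_0/x})$. As a function of $\phi$, $\psi$ is even and $\pi$-periodic, with Lipschitz constant at most
\[
4\big(\sqrt{\tau_2/\lambda_0}+\sqrt{\lambda_0/\tau_1}\big)\le CK\zeta.
\]
By Lemma~\ref{lem.facts}(c), its best approximation by a polynomial $q(w)$ of degree at most $K$ has error at most $\min\{1,C\zeta\}$. Thus $|q|\le2$ on $[0,1]$. Apply Lemma~\ref{lem.facts}(b) in the variable $2w-1$. It shows that the absolute values of the coefficients of $q$ in powers of $w$ sum to at most $2e^{3K}$. Since $\sigma$ and $\sigma'$ each sum to at most one, \eqref{eq.moments} yields
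\[
\|\Delta^{\rm mid}\|_1\le C\zeta+CUn^{-1/8}\le CU\zeta.
\]

\subsubsection{Conclusion}
Apply Lemma~\ref{lem.spectral} to $\mathrm{diag}(\sigma)$ and $\mathrm{diag}(\sigma')$, with $\Delta_1=\mathrm{diag}(\Delta^{\rm mid}+\Delta^{\rm hi})$ and $\Delta_2=\mathrm{diag}(\Delta^{\rm lo})$. Since $|\tr\Delta_2|\le|e_0|+\|\Delta_1\|_1$, we obtain
\[
\rho(F(\hat\Sigma),F(\Sigma))\le2\RM_N(F)+CU\zeta.
\]
Taking expectations proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor.free}}

Both $\Sigma$ and $\tilde\Sigma$ lie in $\cM_d$. The trace and the Frobenius norm of $\tilde\Sigma-\Sigma$ have second moments at most $1/N$. Apply Lemma~\ref{lem.spectral} with $\Delta_1=0$ and sample size $N_0=\lceil\sqrt{nN}\ln n\rceil$. The risk is then at most $2\RM_{N_0}(F)+C\sqrt{N_0/N}$. Now bound $\RM_{N_0}(F)$ by Theorem~\ref{thm.main}.\qed

\section{Proofs of the lower bounds}\label{sec.lowerboundproof}\label{sec.lower}

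\subsection{Construction of the two priors}

\begin{proposition}\label{prop.priors}
There is an absolute $\eta_0>0$ with the following property. If $\eta\le\eta_0$ and $\Sigma\in\cM_d$, there are random $A_0,A_1\in\cK_d$, defined jointly with a copy of $\Sigma_N$, such that:
\begin{enumerate}
\item[(a)] $\TV(\bE P_{A_0},\bE P_{A_1})+\bP(A_0\notin\cM_d)+\bP(A_1\notin\cM_d)\le C/n$.
\item[(b)] $\bE\|A_0-\Sigma\|_1+\bE\|A_1-\Sigma_N\|_1\le C\eta$.
\item[(c)] $A_0\succeq(1-C\eta)\Sigma$. Also $A_1=\sum_jw_jy_jy_j^\top$, where the $y_j$ are i.i.d.\ $\cN(0,\Sigma)$ and independent of the weights $w_j\ge0$. The weights satisfy $\bE\sum_jw_j\le1$, and with probability at least $1-1/n$ at most $N$ of them are nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\eta_0$ small enough for the inequalities below. By~\eqref{eq.eta}, $n\ge\eta^{-2}$ is large and $N\ge n\ln^2n/\eta^2$. Set
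\[
M=6n,\qquad h=\frac\eta M,\qquad m=\lceil8\log_2n\rceil,\qquad u=\frac1{Nh}\le\frac{6\eta}{\ln^2n}.
\]

\emph{The weights.} Take $x_j,c_j$ from Lemma~\ref{lem.interp}. Then $u\le x_j/2$ for all $j$. Put $b_j=uc_j/(x_j-u)$ and $b=\sum_jb_j$. For an absolute constant $C_1$,
\[
\sum_j|b_j|\le64m^2u\sum_jj^{-4}\le C_1\eta.
\]
Let $q$ have degree at most $m$. Applying Lemma~\ref{lem.interp} to $(q(x)-q(u))/(x-u)$ gives
\[
q(0)+\sum_jb_jq(x_j)=(1+b)q(u).
\]
Write $b_j=b_j^+-b_j^-$. The nonnegative measures
\[
\mu_0=\delta_0+\sum_jb_j^+\delta_{x_j},\qquad\mu_1=(1+b)\delta_u+\sum_jb_j^-\delta_{x_j}
\]
therefore have the same moments up to order $m$. Their common mass is at most $1+C_1\eta$. With $\kappa=1-(C_1+2)\eta$ we have $\kappa\|\mu_i\|\le1-2\eta$.

\emph{The priors.} Define $A_i$ as the sum of the following independent terms, each spike using a fresh $y\sim\cN(0,\Sigma)$:
\begin{itemize}
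\item a background of $M-1$ spikes $hyy^\top$;
\item for each atom $x>0$ of $\mu_i$, a Poisson number of spikes $hx\,yy^\top$, with mean $\kappa\mu_i(\{x\})/(hx)$;
\item when $i=0$, the deterministic matrix $\kappa\Sigma$.
\end{itemize}

\emph{Proof of (b).} The background and the spikes at the nodes $x_j$ together have expected trace at most $(1+C_1)\eta$. Apart from them, $A_0$ equals $\kappa\Sigma$, and $A_1$ consists of $N'$ spikes of weight $hu=1/N$. Here $N'$ is Poisson with mean $\kappa(1+b)N$. Build these spikes and $\Sigma_N$ from the same sequence of Gaussian vectors. The expected nuclear norm of their difference is at most $\bE|N'-N|/N\le C\eta+CN^{-1/2}\le C\eta$.

\emph{Proof of (c).} Clearly $A_0\succeq\kappa\Sigma$. The expected total weight in $A_1$ is at most $\eta+\kappa\|\mu_1\|\le1-\eta$. The background has fewer than $\eta N$ spikes. Since $\mu_1$ is supported on $[u,1]$, the number of other spikes is Poisson with mean at most $\kappa\|\mu_1\|/(hu)\le(1-2\eta)N$. By Chebyshev's inequality, the total exceeds $N$ with probability at most $1/(\eta^2N)\le1/n$.

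\emph{Proof of (a).} We have $\bE\tr A_i\le1-\eta$. Since $\Var|y|^2\le2$ and $\bE|y|^4\le3$,
\[
\Var(\tr A_i)\le2Mh^2+3h\int x\,\mu_i(dx)\le C\eta^2/n.
\]
Hence $\bP(A_i\notin\cM_d)\le C/n$.

It remains to bound the total variation distance. Let $\mu_0^\epsilon$ be $\mu_0$ with its atom at $0$ moved to $\epsilon>0$. Define $A_0^\epsilon$ from $\mu_0^\epsilon$ as above, without the deterministic term. As $\epsilon\to0$, the spikes at $\epsilon$ sum to $\kappa\Sigma$ in probability, so $\bE P_{A_0^\epsilon}\to\bE P_{A_0}$ weakly.

We have $P_{A+B}=P_A*P_B$. Thus Lemma~\ref{lem.replace} applies with $s=\kappa/h$, $\pi=Q_0$ and $\Gamma_x=\bE P_{hx\,yy^\top}$, and $\pi*\Gamma_x=Q_x$. Together with Lemma~\ref{lem.spike}, it gives
\[
\|\bE P_{A_0^\epsilon}-\bE P_{A_1}\|^2\le\frac1{h^2}\sum_{k\ge1}a_k\Big(\int\varphi_k\,d(\mu_0^\epsilon-\mu_1)\Big)^2,\qquad\varphi_k(x)=\frac{(1-x)^k-1}x.
\]
Each $\varphi_k$ is a polynomial of degree $k-1$, bounded by $k$ on $[0,1]$. Let $\epsilon\to0$, using dominated convergence on the right and weak lower semicontinuity on the left. The terms with $k\le m$ vanish, because the moments match. Therefore
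\[
\|\bE P_{A_0}-\bE P_{A_1}\|^2\le\frac9{h^2}\sum_{k>m}k^2a_k\le\frac{Cn^42^{-m}}{\eta^2}\le\frac C{n^3}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

By concavity, $\omega(at)\le\max\{a,1\}\,\omega(t)$. Since $\bE\|\Sigma_N-\Sigma\|_1\le2$, we have $\RM_N\le\omega(2)$. This proves the theorem when $\eta>\eta_0$.

Otherwise fix $\Sigma\in\cM_d$, and apply Lemma~\ref{lem.two} with $\theta=\Sigma$, $\hat\theta=\Sigma_N$ and $\theta_i=A_i$. By Proposition~\ref{prop.priors}(b), the two middle terms are at most $C\omega(\eta)$. Also
\[
\bE\,\omega(\|\Sigma_N-\Sigma\|_1)^2\le\omega(1)^2\,\bE(1+\tr\Sigma_N)^2\le C\omega(1)^2.
\]
By Proposition~\ref{prop.priors}(a), the last term is at most $C\omega(1)/\sqrt n\le C\eta\,\omega(1)\le C\omega(\eta)$. Take the supremum over $\Sigma$.\qed

\subsection{Proof of Theorem~\ref{thm.concave}}

Since $\RM_N\le2$, we may assume $\eta\le\eta_0$. Fix $\Sigma\in\cM_d$. Let $T\in[0,1]$ be an estimator with worst case risk $R$, and write $\bE_i$ for expectation under $\bE P_{A_i}$.

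A Bayes envelope is superadditive and nonnegative, and hence monotone. Parts (a) and (c) of Proposition~\ref{prop.priors} thus give
\[
\bE_0T\ge F(\Sigma)-R-C\eta.
\]
Next condition on the weights of $A_1$, on the event that at most $N$ are nonzero, and pad them with zeros to length $N$. Averaging $A_1$ over the permutations of $y_1,\dots,y_N$ gives $(\sum_jw_j)\frac1N\sum_jy_jy_j^\top$. By concavity and homogeneity, the conditional mean of $F(A_1)$ is at most $(\sum_jw_j)\,\bE F(\Sigma_N)$. Hence
\[
\bE_1T\le\bE F(\Sigma_N)+R+C/n.
\]
Since $|\bE_0T-\bE_1T|\le C/n$, the bias satisfies $F(\Sigma)-\bE F(\Sigma_N)\le2R+C\eta$.

It remains to bound upward fluctuations. Restrict to matrices supported on the range of $\Sigma$. There $\Sigma$ is an interior point of the cone, so $F$ has a supergradient $B$ at $\Sigma$. By homogeneity, $\tr B\Sigma=F(\Sigma)$ and $F(A)\le\tr BA$, and $F\ge0$ implies $B\succeq0$. Thus
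\[
\Var(\tr B\Sigma_N)\le\frac{2(\tr B\Sigma)^2}N\le\frac2N,\qquad\text{so}\qquad\bE\big(F(\Sigma_N)-F(\Sigma)\big)_+\le\sqrt{2/N}.
\]
The mean absolute error equals the bias plus twice this last expectation.\qed

\subsection{Proof of Theorem~\ref{thm.mean}}

By sufficiency, we observe one draw from $\cN(\sqrt n\,\theta,I)$. Fix $\theta$ and let $s=n/(Nv)$. With $x_j,c_j$ from Lemma~\ref{lem.interp}, the measures
\[
\mu_0=\sum_jc_j^+\delta_{x_j},\qquad\mu_1=\delta_0+\sum_jc_j^-\delta_{x_j}
\]
have the same moments up to order $m$, and $\|\mu_0-\mu_1\|\le15$.

Let $\xi_i$ be the sum over $j$ of a Poisson number, with mean $s\mu_i(\{x_j\})/x_j$, of independent copies of $\sqrt{x_j}\,V$. With $Z$ independent of these, put
\[
\hat\theta=\theta+Z/\sqrt N,\qquad\theta_0=\theta+\xi_0/\sqrt n,\qquad\theta_1=\hat\theta+\xi_1/\sqrt n.
\]
By~\eqref{eq.clarkson}, $p$-th moments are subadditive over independent symmetric summands. Hence
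\begin{equation}\label{eq.xi}
\bE\|\xi_i\|^p\le s\,\bE\|V\|^p\sum_j|c_j|x_j^{p/2-1}\le28\,m^{2-p}s\,\bE\|V\|^p.
\end{equation}

The term $\sqrt{n/N}\,Z$ in $\sqrt n\,\theta_1$ corresponds to the atom of $\mu_1$ at zero. Indeed, it is the weak limit as $\epsilon\to0$ of the sum of a Poisson number, with mean $s/\epsilon$, of copies of $\sqrt\epsilon\,V$.

Let $\pi=\cN(\sqrt n\,\theta,I)$, let $\Gamma_x$ be the law of $\sqrt x\,V$, and let $L_x$ be the density of $\pi*\Gamma_x$ with respect to $\pi$. By the symmetry of $V$,
\[
\int(L_x-1)(L_{x'}-1)\,d\pi=\bE\cosh\big(\sqrt{xx'}\,\langle V,V'\rangle\big)-1=\sum_{k\ge1}\alpha_k(xx')^k,\qquad\alpha_k=\frac{\bE\langle V,V'\rangle^{2k}}{(2k)!}.
\]
Here $\sum_k4^k\alpha_k\le\chi$. Apply Lemma~\ref{lem.replace} and the Cauchy--Schwarz inequality, and let $\epsilon\to0$ as in Proposition~\ref{prop.priors}. This gives
\[
\TV(\bE P_{\theta_0},\bE P_{\theta_1})\le\frac s2\Big[\sum_{k\ge1}\alpha_k\Big(\int x^{k-1}d(\mu_0-\mu_1)\Big)^2\Big]^{1/2}\le\frac{15s}2\sqrt\chi\,2^{-m-2}\le\frac{2n}N.
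\]
Lemma~\ref{lem.two} and~\eqref{eq.xi} complete the proof.\qed

\subsection{Proof of Corollary~\ref{cor.mean}}

The orders of $\Lambda$ are standard. For tensors, the upper bound follows by summing the Euclidean norms of the $d^{r-1}$ fibers. The lower bound follows by duality, since the spectral norm of $Z$ is of order $\sqrt d$.

For $\ell_p$, let $V$ be $\pm\sqrt{\ln D}$ times a uniformly random basis vector. Then $v=(\ln D)/D$ and $\chi\le1+D$, so we may take $m\asymp\ln D$. Also $\bE\|V\|^p/v=D(\ln D)^{p/2-1}$.

For tensors, and for matrices with $r=2$, let $V=\frac12\sqrt d\;u_1\otimes\dots\otimes u_r$, with independent $u_i$ uniform on $\{\pm d^{-1/2}\}^d$. Then $\|V\|=\frac12\sqrt d$ and $v=d^{1-r}/4$. The inner products $t_i=\langle u_i,u_i'\rangle$ satisfy $|t_i|\le1$ and $\bE e^{at_i}\le e^{a^2/2d}$. Therefore
\[
\chi\le\bE e^{dt_1t_2/2}\le\bE e^{dt_2^2/8}\le2,
\]
and we may take $m\asymp r\ln d$. Substitute these values in Theorem~\ref{thm.mean}, and use $\sqrt{n/N}\le(n/N)^{1/p-1/2}$.\qed

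\subsection{Proof of Proposition~\ref{prop.sqrt}}

With $Z\in\bR^{d\times n}$, let
\[
F(A)=\frac1{2n}\bE\big\|Z^\top AZ-(\tr A)I_n\big\|_1.
\]
This is a spectral seminorm that is at most $1$ on rank-one projections, so it is Lipschitz.

The Gram matrix of the sample has the law of $Z^\top\Sigma Z$. As a function of $Z$, the quantity $\|Z^\top\Sigma Z-(\tr\Sigma)I\|_1$ has gradient of norm at most $2\|\Sigma Z\|_{\mathrm F}$. By the Gaussian Poincar\'e inequality its variance is at most $4n$. Dividing it by $2n$ and replacing $\tr\Sigma$ by $\tr\Sigma_n$ gives an estimator with risk at most $C/\sqrt n$.

Now let $\Sigma=I/d$ and $d\to\infty$. Then $F(\Sigma)\to0$, and the $N$ nonzero eigenvalues of $\Sigma_N$ tend to $1/N$. Hence $F(\Sigma_N)\to\bE\|W\|_1/(2n)$ in probability, where $W=Z^\top Z/N-I_n$ with $Z\in\bR^{N\times n}$. We have $\bE\tr W^2=n(n+1)/N$. The usual bound on the operator norm of $W$ gives $\bE\tr W^4\le Cn^3/N^2$. By H\"older's inequality,
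\[
\bE\|W\|_1\ge\frac{(\bE\tr W^2)^{3/2}}{(\bE\tr W^4)^{1/2}}\ge cn\sqrt{\frac nN}.
\]
Taking $d$ large finishes the proof.\qed

\appendices
\section{Auxiliary lemmas}

We use the following classical facts; see~\cite{Bha97} for (a), \cite{DL93} for (b) and (c), and~\cite{BLM13} for (d).

\begin{lemma}\label{lem.facts}\
\begin{enumerate}
\item[(a)] (Mirsky) For symmetric $A,B$, we have $\|\spec A-\spec B\|_1\le\|A-B\|_1$ and $\|\spec A-\spec B\|_2\le\|A-B\|_{\mathrm F}$.
\item[(b)] (Bernstein, Markov) If a polynomial $\sum_{j\le L}q_jx^j$ is bounded by $1$ on $[-1,1]$, then $|q_j|\le L^j/j!$.
\item[(c)] (Jackson) An even $\pi$-periodic function of $\phi$ with Lipschitz constant $\ell$ is uniformly within $C\ell/K$ of a polynomial of degree at most $K$ in $\cos^2\phi$.
\item[(d)] (Efron--Stein) If a function of $n$ independent variables changes by at most $2$ when one variable is changed, then its variance is at most $n$.
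\end{enumerate}
\end{lemma}

\section{Proofs of main lemmas}

\subsection{Proof of Lemma~\ref{lem.two}}

Let $T$ have worst case risk $R$, and draw the data from $P_{\theta_1}$. For $L>0$, the function $\rho_L=\min\{\rho,L\}$ is a metric. Hence
\[
\rho_L(F(\hat\theta),F(\theta))\le\rho(F(\hat\theta),F(\theta_1))+\rho_L(F(\theta_1),T)+\rho_L(T,F(\theta)).
\]
By Jensen's inequality, the first term has mean at most $\omega(\bE\|\theta_1-\hat\theta\|)$. The second has mean at most $R+L\,\bP(\theta_1\notin\Theta)$.

In the third term we may replace the law of the data by $\bE P_{\theta_0}$, at a cost of $L$ times the total variation distance. Its mean is then at most $R+L\,\bP(\theta_0\notin\Theta)+\omega(\bE\|\theta_0-\theta\|)$.

Finally, $\rho\le\rho_L+\rho^2/(4L)$. Optimize over $L$, and let $R$ tend to $R^*$.\qed

\subsection{Proof of Lemma~\ref{lem.interp}}

Let $k(\phi)=\big(\sin m\phi/(m\sin\phi)\big)^2$, so that $k(0)=1$. The product $k(\phi)q(\sin^2\phi)$ is a trigonometric polynomial in $2\phi$ of degree at most $2m-1$. Its alternating sum over the points $\phi_j=\pi j/(4m)$, $0\le j<4m$, therefore vanishes:
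\[
q(0)=-\sum_{j=1}^{4m-1}(-1)^jk(\phi_j)\,q(\sin^2\phi_j).
\]
The terms $j$ and $4m-j$ coincide, so we combine them and put $x_j=\sin^2\phi_j$. For $j\le2m$ we have $\sin\phi_j\ge j/(2m)$, and hence $k(\phi_j)\le4/j^2$.\qed

\subsection{Proof of Lemma~\ref{lem.replace}}

Put $\Psi_i=s\int(\Gamma_x-\delta_0)\,\mu_i(dx)/x$. Convolution is commutative, so
\[
e^{\Psi_0}-e^{\Psi_1}=(\Psi_0-\Psi_1)*\int_0^1e^{t\Psi_0+(1-t)\Psi_1}\,dt.
\]
The integral is a mixture of compound Poisson laws, and hence a probability measure. Convolve with $\pi$ and take norms.\qed

\subsection{Proof of Lemma~\ref{lem.spike}}

Let $Y$ be the $d\times M$ matrix with columns $y_j$. Let $u$ be an independent uniform unit vector in $\bR^M$, and put $t=1-x$. The law of $Y$ is invariant under rotations on the right, so $A$ has the law of $hY(I-tuu^\top)Y^\top$.

Thus $Q_x$ is the law of $\sqrt h\,YW$. Here $W\in\bR^{M\times n}$ is independent of $Y$ and, given $u$, has i.i.d.\ columns $\cN(0,I-tuu^\top)$. Multiplication by $\sqrt h\,Y$ is a Markov kernel that does not depend on $x$. It therefore suffices to prove the bound for the laws of $W$.

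For $t<1$, let $L_t$ be the density of $W$ with respect to the standard Gaussian measure. For $-I\prec B,B'\preceq0$, the densities of $\cN(0,I+B)$ and $\cN(0,I+B')$ with respect to $\cN(0,I)$ have inner product $\det(I-BB')^{-1/2}$. Consequently,
\[
\langle L_t,L_{t'}\rangle=\bE\big(1-tt'\langle u,u'\rangle^2\big)^{-n/2}=\sum_{k\ge0}a_k(tt')^k,\qquad a_k=\frac{(n/2)_k}{k!}\cdot\frac{(1/2)_k}{(M/2)_k}.
\]
Here $(\cdot)_k$ is the rising factorial, and we used that $\langle u,u'\rangle^2$ has the $\mathrm{Beta}(\frac12,\frac{M-1}2)$ distribution.

Since $(1/2)_k\le k!$, we have $a_k\le\prod_{i<k}\frac{n+2i}{6n+2i}$. Each factor is at most $1/2$ when $i\le2n$, and at most $1-n/i$ when $i\ge2n$. Hence
\[
a_k\le2^{-k}\quad(k\le2n),\qquad a_k\le4^{-n}(2n/k)^n\quad(k>2n).
\]
Summing gives the stated tail bound.

In particular $\sum_ka_k<\infty$, so $L_t$ converges in $L^2$ as $t\uparrow1$. The law of $W$ is weakly continuous in $t$. The limit is therefore the density of $W$ at $t=1$, and the formula for $\langle L_t,L_{t'}\rangle$ extends to $[0,1]^2$. Finally, the $L^1$ norm of $\int L_{1-x}\,\nu(dx)$ is at most its $L^2$ norm.\qed

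\subsection{Proof of Lemma~\ref{lem.spectral}}

Using one matrix $Z\in\bR^{d\times N}$, form the sample covariances $A_N=A^{1/2}ZZ^\top A^{1/2}/N$ and $B_N=B^{1/2}ZZ^\top B^{1/2}/N$. Their nonzero eigenvalues are those of $Z^\top AZ/N$ and $Z^\top BZ/N$. Since $F$ is spectral and Lipschitz, Lemma~\ref{lem.facts}(a) gives
\[
\rho(F(A),F(B))\le2\RM_N(F)+\tfrac1N\bE\|Z^\top(A-B)Z\|_1.
\]
Splitting $\Delta_1$ into its positive and negative parts shows that $\bE\|Z^\top\Delta_1Z\|_1\le N\|\Delta_1\|_1$. For $\Delta_2$, we have
\[
\|Z^\top\Delta_2Z\|_1\le N|\tr\Delta_2|+\sqrt N\,\|Z^\top\Delta_2Z-(\tr\Delta_2)I_N\|_{\mathrm F}.
\]
The last norm has second moment $N(N+1)\|\Delta_2\|_{\mathrm F}^2$.\qed

\subsection{Proof of Lemma~\ref{lem.mp}}

Fix $z\in[2,8]$, and write $H=(S+zI)^{-1}$ and $g=g_\Sigma(z)$. Then $0\le g\le\bE\tr S/(nz)\le1/2$. For a deterministic $B$ with $0\preceq B\preceq I$, let
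\[
t_B=\tr BSH=\tr B-z\tr BH.
\]
We have $|t_B|\le n$. By the Sherman--Morrison formula, adding or removing one sample changes $t_B$ by at most $1$. Thus $\Var t_B\le n$ by Lemma~\ref{lem.facts}(d), and in particular $\Var\hat g(z)\le1/n$. The function $\hat g$ is $1$-Lipschitz in $z$, so a grid of $\lceil n^{1/4}\rceil$ points gives the first claim.

For the second claim, let $\alpha=\tr\Sigma H\in[0,1/2]$ and $a=\bE\alpha$. Gaussian integration by parts in $X_i$ gives
\[
\bE X_i^\top HBX_i=\bE\big[\tr\Sigma HB-\alpha\,X_i^\top HBX_i-X_i^\top BH\Sigma HX_i\big].
\]
Sum over $i$. The last terms sum to $\tr(\Sigma HSBH)$, which is at most $1/2$ in absolute value. Also $|\mathrm{Cov}(\alpha,t_B)|\le\sqrt n/4$. Therefore
\begin{equation}\label{eq.stein}
\big|(1+a)\,\bE t_B-n\,\bE\tr B\Sigma H\big|\le\sqrt n.
\end{equation}
Taking $B=I$ gives $|(1+a)(1-g)-1|\le n^{-1/2}$, and so $|1+a-1/(1-g)|\le2n^{-1/2}$.

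Now put $t=z/(1-g)$ and $\lambda=t/n$, and take $B=\Sigma(\Sigma+\lambda I)^{-1}$. Replace $1+a$ by $1/(1-g)$ in~\eqref{eq.stein}, and use $t_B=\tr B-z\tr BH$. This gives
\[
\frac{\tr B}{1-g}=n\,\bE\tr B(\Sigma+\lambda I)H+O(\sqrt n)=na+O(\sqrt n)=\frac{ng}{1-g}+O(\sqrt n).
\]
Since $G_\Sigma(\lambda)=\lambda\tr B$, $tg=t-z$ and $t\le16$, we conclude that
\begin{equation}\label{eq.mp}
G_\Sigma(t/n)=t-z+O(n^{-1/2}),\qquad t=\frac z{1-g_\Sigma(z)},
\end{equation}
with an absolute implied constant.

Finally, let $A,B\in\cM_d$ and $t\in[4,8]$. By continuity, $t=z/(1-g_A(z))$ for some $z\in[2,8]$. The number $t'=z/(1-g_B(z))$ satisfies $|t-t'|\le32\sup_z|g_A-g_B|$. The map $t\mapsto G_B(t/n)$ is $1$-Lipschitz for $t\ge2$. Applying~\eqref{eq.mp} to $A$ at $t$ and to $B$ at $t'$ completes the proof.\qed

\end{document}
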